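\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Hh}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\rea}{\operatorname{Re}}
\newcommand{\ima}{\operatorname{Im}}

\begin{document}

\title[Backward iteration with unbounded steps]{Backward-iteration sequences with
unbounded hyperbolic steps for analytic self-maps of the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A backward-iteration sequence of an analytic self-map of the disk is known to
converge when its hyperbolic steps are bounded. We show that it converges as
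soon as its $n$-th step is at most $3\log n+O(1)$, and that the term $O(1)$
cannot be replaced by any sequence tending to infinity. The proof rests on a
sharp estimate that needs no assumption on the steps:
$1-|w_n|=O(n^{-3/2})$. We also determine exactly which parabolic maps have a
sequence with bounded steps tending to the Denjoy-Wolff point, and we describe
all such sequences.
\end{abstract}

\maketitle

\section{Introduction}

Let $\phi$ be an analytic self-map of the unit disk $\D$, other than the
identity or an elliptic automorphism. Its iterates $\phi_n$ converge to the
Denjoy-Wolff point $\tau_\phi\in\overline\D$, and there are three cases.

\noindent{\bf Elliptic.} The point $\tau_\phi$ lies in $\D$.

\noindent{\bf Hyperbolic.} The point $\tau_\phi$ lies on $\partial\D$, and the
angular derivative there is less than $1$.

\noindent{\bf Parabolic.} The point $\tau_\phi$ lies on $\partial\D$, and the
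angular derivative there equals $1$.

A \emph{backward-iteration sequence} is a non-constant sequence
$\{w_n\}_{n=0}^\infty$ in $\D$ with $\phi(w_{n+1})=w_n$. Its \emph{steps} are
the hyperbolic distances $\rho(w_n,w_{n+1})$, where
\[
\rho=\log\frac{1+d}{1-d},\qquad d(z,w)=\left|\frac{z-w}{1-\overline zw}\right|.
\]
The steps are non-decreasing, by Schwarz-Pick. As in \cite{pc}, we call the
sequence a BISBS if its steps are bounded. A point $\zeta\in\partial\D$ is a
\emph{boundary fixed point} if $\phi$ has non-tangential limit $\zeta$ at
$\zeta$. It is a BRFP (boundary repelling fixed point) if, in addition,
$1<\phi'(\zeta)<\infty$.

\subsection{Convergence of backward-iteration sequences}

Our starting point is the following result; see also Bracci \cite{br}.

\begin{theorem}[Poggi-Corradini, \cite{pc} Theorem 1.6]\label{thm:pc}
Every BISBS converges to a boundary fixed point $\zeta$. Either $\zeta$ is a
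BRFP and the approach is non-tangential, or $\zeta=\tau_\phi$, the map is
parabolic, and the approach is tangential.
\end{theorem}

Theorem \ref{thm:pc} has been carried over to the ball by Ostapyuk \cite{os},
to strongly convex domains by Abate and Raissy \cite{ar}, and to Gromov
hyperbolic spaces by Arosio, Fiacchi, Guerini and Karlsson \cite{afgk}. All
these results assume bounded steps. Unbounded steps have been studied for
continuous semigroups, where the maps are univalent; see \cite{bcdg,bcz}. For
general maps some restriction is needed, as $\phi(z)=z^2$ shows. We find the
optimal one.

\begin{theorem}\label{thm:conv}
Let $\{w_n\}$ be a backward-iteration sequence for $\phi$ such that
\begin{equation}\label{eq:hyp}
\rho(w_n,w_{n+1})\le 3\log n+O(1).
\end{equation}
Then the following hold.
\begin{enumerate}
\item The sequence converges to a boundary fixed point $\zeta$ of $\phi$.
\item If $\zeta\ne\tau_\phi$, then $|w_n-\zeta|=O(\lambda^n)$ for some
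$\lambda<1$.
\item If $\zeta=\tau_\phi$, then $\phi$ is parabolic and the approach is
tangential.
\end{enumerate}
On the other hand, there is a Blaschke product of degree two which has, for
every sequence $\omega_n\to\infty$, a divergent backward-iteration sequence
with $\rho(w_n,w_{n+1})\le3\log n+\omega_n$ for all large $n$.
\end{theorem}

Non-tangential approach to a BRFP is absent from this statement for a good
reason: by the Julia-Carath\'eodory Theorem, it forces the steps to be bounded.

\subsection{The rate of approach to the boundary}

The constant $3$ comes from the next estimate, which holds for all
backward-iteration sequences.

\begin{theorem}\label{thm:rate}
Every backward-iteration sequence satisfies
\[
1-|w_n|=O(n^{-3/2}).
\]
If the steps are unbounded, then $1-|w_n|=o(n^{-3/2})$.
\end{theorem}

The exponent $3/2$ is attained. Theorems \ref{thm:conv} and \ref{thm:rate} are
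proved in Section \ref{sec:conv}, and their sharpness is shown in Example
\ref{ex:boole}.

\subsection{Existence of BISBS in the parabolic case}

Every BRFP is the limit of a BISBS \cite{finn}, but the Denjoy-Wolff point of
a parabolic map need not be. We now decide when it is. We move to the upper
half-plane $\Hh$, with $\tau_\phi=\infty$, and write $w_n=x_n+iy_n$. Julia's
Lemma gives $\ima\phi(z)\ge\ima z$, so $y_n$ is non-increasing. The sequence
has \emph{zero height} if $y_n\to0$, and \emph{non-zero height} otherwise. We
will use the following facts.

\begin{theorem}[\cite{pc} Remark 1.10, Theorems 1.11 and 1.12]\label{thm:pc2}
Let $\phi$ be parabolic and let $\{w_n\}$ be a BISBS tending to $\infty$. Then
$x_n\to+\infty$ or $x_n\to-\infty$. In the first case
\[
\frac{y_{n+1}}{y_n}\to1,\qquad \frac{x_{n+1}-x_n}{y_n}\to b\in(0,\infty).
\]
Moreover, with $M_n(z)=x_n+y_nz$, the maps $\phi_n\circ M_n$ converge locally
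uniformly to a self-map $\psi$ of $\Hh$ satisfying $\psi(z-b)=\phi(\psi(z))$.
\end{theorem}

We say in the two cases that the BISBS tends to $+\infty$ or to $-\infty$. The
reflection $z\mapsto-\overline z$ exchanges them.

The function $q(z)=1/(z-\phi(z))$ has non-negative imaginary part. Hence
\begin{equation}\label{eq:q}
q(z)=\alpha z+\beta+\int_\R\Big(\frac1{t-z}-\frac t{1+t^2}\Big)\,d\nu(t)
\end{equation}
with $\alpha\ge0$, $\beta\in\R$ and $\nu$ a positive measure. The atoms of
$\nu$ are the BRFPs $\zeta$, with masses $1/(\phi'(\zeta)-1)$. It turns out
that the tails of $\nu$ govern the BISBS tending to $\infty$. When
$\nu([0,\infty))<\infty$, put
\[
q_1(z)=\int_{[0,\infty)}\frac{d\nu(t)}{t-z},\qquad q_0=q-q_1 .
\]
Then $q_0$ extends analytically across $(0,\infty)$, where it is real,
non-decreasing and concave. Let $L=\lim_{x\to+\infty}q_0(x)\in(-\infty,\infty]$.

\begin{theorem}\label{thm:exist}
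A parabolic map $\phi$ has a BISBS tending to $+\infty$ if and only if
\[
\nu([0,\infty))<\infty\qquad\text{and}\qquad L>0 .
\]
Every such BISBS satisfies
\begin{equation}\label{eq:asym}
y_n\,q_0(x_n)\to\frac1b,\qquad \frac1n\int_1^{x_n}q_0(x)\,dx\to1 .
\end{equation}
In particular, it has zero height if and only if $L=\infty$.
\end{theorem}

\subsection{Uniqueness of BISBS in the parabolic case}

The next result is proved in \cite[Theorem 1.14]{pc} when both sequences have
non-zero height.

\begin{theorem}\label{thm:unique}
Let $\{w_n\}$ be a BISBS tending to $+\infty$, and let $b,\psi$ be as in
Theorem \ref{thm:pc2}. Then the BISBS tending to $+\infty$ are exactly the
sequences $\{\psi(z+nb)\}_{n=0}^\infty$ with $z\in\Hh$. Their conjugating maps
differ from $\psi$ by precomposition with an affine automorphism of $\Hh$.
\end{theorem}

\begin{corollary}\label{cor:two}
A parabolic map has BISBS tending to $+\infty$ and to $-\infty$ if and only if
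$\nu(\R)<\infty$ and $\alpha>0$. No parabolic map has BISBS tending to $\infty$
of both zero and non-zero height.
\end{corollary}

These two statements answer Question 1.15 of \cite{pc}. Question 1.20 of that
paper has a negative answer; see Example \ref{ex:lateral}.

The closest results we know are the following. Ivrii \cite{iv} proves
existence, and parametrizes the sequences of non-zero height, for inner
functions $z+T+\int d\mu(t)/(t-z)$ with $\mu$ finite and $T\neq0$ real. He also
characterizes these among parabolic inner functions by the existence of a
two-sided orbit with bounded steps and with heights bounded above and below.
For semigroups, the regular backward orbits tending to $\tau_\phi$ correspond
to half-planes in the Koenigs domain \cite{bcdg}. This picture suggested the
use of $q$, which plays the role of the derivative of the Koenigs function.
The Herglotz measure of $\phi$ itself is used in \cite{ccr} to study forward
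steps. The classification of parabolic maps begun in \cite{pc} is continued in
\cite{cdp}. We have not been able to consult that paper, and it may overlap
with our answers to the two questions.

Theorem \ref{thm:exist}, Theorem \ref{thm:unique} and Corollary \ref{cor:two}
are proved in Section \ref{sec:par}. The examples are collected in Section
\ref{sec:ex}.

\section{Convergence properties}\label{sec:conv}

\subsection{Basic inequalities}

Let $\phi$ be a hyperbolic or parabolic self-map of $\Hh$ with
$\tau_\phi=\infty$, and let $w_n=x_n+iy_n$ be a backward-iteration sequence.
Put $w_{-k}=\phi_k(w_0)$ for $k\geq1$. For $n\ge0$ define
\[
\De_n=w_n-w_{n-1},\qquad u_n=\frac{y_{n-1}}{y_n}-1\ge0,\qquad
s_n=\frac{|\De_n|^2}{y_ny_{n-1}} .
\]
Since $s_n=4\sinh^2(\rho(w_{n-1},w_n)/2)$, the sequence $s_n$ is positive and
non-decreasing, and (\ref{eq:hyp}) says that $s_n=O(n^3)$. Clearly
\begin{equation}\label{eq:ys}
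\sqrt{s_n}\,y_n\le|\De_n|\le\sqrt{s_n}\,y_{n-1}.
\end{equation}

Now let $\phi$ be parabolic. As in \cite{pom,pc}, we work with
$p(z)=\phi(z)-z$ and $U(z)=\ima p(z)/\ima z$. If $\mu$ is the Herglotz measure
of $p$, then $U(z)=\int|t-z|^{-2}d\mu(t)$, and Cauchy-Schwarz gives
\begin{equation}\label{eq:p}
|p(z)-p(w)|\le|z-w|\sqrt{U(z)U(w)} .
\end{equation}
Since $p(w_n)=-\De_n$ and $U(w_n)=u_n$, we get
\begin{equation}\label{eq:pick}
|\De_j-\De_k|\le|w_j-w_k|\sqrt{u_ju_k}\qquad(j,k\ge0).
\end{equation}
In this section, $A\lesssim B$ means that $A\le CB$ with $C$ depending only on
$\phi$ and $w_0$. Taking $k=0$ in (\ref{eq:pick}) gives
$|\De_n|^2\lesssim(1+|w_n|^2)(1+u_n)$, that is,
\begin{equation}\label{eq:sup}
s_n\lesssim\frac{1+|w_n|^2}{y_n^2}.
\end{equation}
Finally, if $\phi$ is not a real translation, then $\mu\ne0$. From
$|t-z|^2\le(1+t^2)(1+|z|^2)$ we then obtain
\begin{equation}\label{eq:ulow}
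u_n\gtrsim\frac1{1+|w_n|^2}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:rate}}\label{ssec:rate}

In the elliptic and hyperbolic cases, $1-|w_n|$ decays exponentially. For a
hyperbolic map this is Julia's Lemma, which in $\Hh$ gives $y_n\le A^{-n}y_0$
with $A>1$. For an elliptic map we may assume that $\phi(z)=zg(z)$ with
$|g|<1$ on $\D$. By Schwarz-Pick, $1-|g(z)|\ge c(1-|z|)$ for some $c>0$. Hence
\[
1-|\phi(z)|\ge(1-|z|)(1+c|z|).
\]
This suffices, because $|w_n|$ is non-decreasing and eventually positive.

So let $\phi$ be a parabolic map of $\Hh$. Real translations are trivial, and
we exclude them. After an affine conjugation, $w_0=i$, so that $x_0=0$ and
$y_n\le1$. The distance from the corresponding point of $\D$ to $\partial\D$
is comparable to $1/\Lambda_n$, where
\[
\Lambda_n=\frac{1+|w_n|^2}{y_n}.
\]
Note that $\Lambda_n\ge1/y_n$, and that $\Lambda_n\gtrsim\sqrt{s_n}$ by
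(\ref{eq:sup}). Fix a large $n$. We must show that
$\Lambda_n\gtrsim n^{3/2}$.

The idea is to find a long stretch of nearly equal steps, and then to show
that it is expensive for the sequence to cross this stretch in the opposite
direction.

\medskip\noindent\emph{Step 1: choice of the stretch.}
Let $j\in[1,n]$ be an index for which $u_j$ is largest. Let $P$ be the longer
of the integer intervals $[1,j-1]$ and $[j+1,n]$, and let $m$ be its last
element. With $\epsilon=1/100$, split $P$ into the intervals
\[
P_k=\{r\in P:\ e^{k\epsilon}\le y_r/y_m<e^{(k+1)\epsilon}\},\qquad k\ge0 .
\]
Since $\sum_k\#P_k\ge(n-1)/2$, there is a $k$ with
$\#P_k\gtrsim ne^{-k\epsilon/4}$. Put $G=e^{k\epsilon}$. If $G\ge n^2$, then
\begin{equation}\label{eq:c0}
\Lambda_n\ge1/y_m\ge G\ge n^2,
\end{equation}
and we are done. So assume $G<n^2$. Let $B$ be $P_k$ without its first
element, and let $T=\#B$. Then
\begin{equation}\label{eq:T}
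T\gtrsim nG^{-1/4}\ge\sqrt n,\qquad y_r\ge Gy_m\quad(r\in B).
\end{equation}
Also $\prod_{r\in B}(1+u_r)<e^\epsilon$, so that $\sum_{r\in B}u_r\le2\epsilon$.

By (\ref{eq:pick}), $|\De_r/\De_{r+1}-1|\le\sqrt{u_ru_{r+1}}$. Multiplying
these ratios, we find that $|\De_r/\De_{r'}-1|<0.07$ for all $r,r'\in B$.
Some $r'\in B$ has $u_{r'}\le1/T$, and then
$|\ima\De_{r'}|=u_{r'}y_{r'}\lesssim|\De_{r'}|/T$ by (\ref{eq:ys}). Therefore,
for large $n$, there is a real number $\de\neq0$ with
\begin{equation}\label{eq:run}
|\De_r-\de|\le|\de|/10\qquad(r\in B).
\end{equation}
By reflection in the imaginary axis, we may assume that $\de>0$.

Cut $B$ into seven consecutive pieces, each with at least $T/8$ elements. In
the first, third, fifth and seventh pieces choose indices $l_1<l_2<l_3<l_4$ at
which $u_r\le1/T$. By (\ref{eq:run}), $x_{l_{a+1}}-x_{l_a}\ge\de T/10$ for
$a=1,2,3$. If $x_{l_2}<0$, we put $(l,l')=(l_1,l_2)$ and call the stretch
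\emph{inward}. Otherwise we put $(l,l')=(l_3,l_4)$ and call it \emph{outward}.
In the outward case, $x_l\ge\de T/10$ and $l\ge T/2$. In both cases,
(\ref{eq:ys}) and (\ref{eq:T}) give
\begin{equation}\label{eq:ym}
y_n\le y_m\le\frac{y_l}G\lesssim\frac{\de}{G\sqrt{s_l}} .
\end{equation}

\medskip\noindent\emph{Step 2: an outward stretch with $x_n\ge x_l$.}
Since $u_l\le1/T$ and $y_l\le1$, (\ref{eq:ulow}) gives $x_l\gtrsim\sqrt T$.
Hence $|w_n|^2\ge x_l^2\gtrsim\de T^{3/2}$. By (\ref{eq:ym}) and
(\ref{eq:T}),
\begin{equation}\label{eq:c1}
\Lambda_n\gtrsim T^{3/2}G\sqrt{s_l}\gtrsim n^{3/2}\sqrt{s_l}.
\end{equation}

\medskip\noindent\emph{Step 3: crossings.}
Say that an index $r\in[1,n]$ \emph{crosses} $a\in\{l,l'\}$ if
$x_r<x_a\le x_{r-1}$. Two cases remain after Step 2.
\begin{itemize}
\item The stretch is inward. Then $x_{l-1}<x_l<x_{l'}<x_0$, so each of $l,l'$
is crossed by an index smaller than $l$.
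\item The stretch is outward and $x_n<x_l$. Then each of $l,l'$ is crossed by
an index larger than $l'$.
\end{itemize}
Fix two such crossing indices, one for $l$ and one for $l'$.

\begin{claim}\label{cl:cross}
If $r$ crosses $a\in\{l,l'\}$, then $u_r\gtrsim T$.
\end{claim}

\begin{proof}
We have $\rea\De_r<0$. By (\ref{eq:run}), the angle between $\De_r$ and
$\De_a$ is at least $\pi/3$, so $|\De_r-\De_a|\ge(|\De_r|+|\De_a|)/2$. On the
other hand, by (\ref{eq:ys}),
\[
|w_r-w_a|\le|\De_r|+y_r+y_a\lesssim|\De_r|+|\De_a| .
\]
Thus (\ref{eq:pick}) gives $u_ru_a\gtrsim1$, while $u_a\le1/T$.
\end{proof}

Suppose first that one of the two crossing indices, say $r$, differs from $j$.
Then $u_j\ge u_r\gtrsim T$. Now $1/y_n=\prod_{k=1}^n(1+u_k)$, and
$G\le y_l/y_m$, which is a product of factors $1+u_k$ with $k\ne j$. Therefore
\begin{equation}\label{eq:c2}
\Lambda_n\ge(1+u_j)\max\{G,1+u_r\}\gtrsim T\cdot G^{2/5}T^{3/5}\gtrsim n^{8/5}.
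\end{equation}

Suppose next that both crossing indices equal $j$. Then $u_j\gtrsim T$ and
$|\De_j|\ge x_{l'}-x_l\ge\de T/10$, so that
\begin{equation}\label{eq:jump}
s_j=\frac{|\De_j|^2(1+u_j)}{y_{j-1}^2}\gtrsim\frac{\de^2T^3}{y_{j-1}^2}.
\end{equation}
If the stretch is outward, then $j>l'$, and so $m=j-1$. Now (\ref{eq:jump})
and (\ref{eq:ym}) yield
\begin{equation}\label{eq:c3}
\Lambda_n\gtrsim\sqrt{s_n}\ge\sqrt{s_j}\gtrsim T^{3/2}G\sqrt{s_l}
\gtrsim n^{3/2}\sqrt{s_l}.
\end{equation}
If the stretch is inward, then $j<l$, and so $s_l\ge s_j$. The same two
estimates yield
\begin{equation}\label{eq:c4}
\Lambda_n\ge\frac1{y_n}\gtrsim\frac{G\sqrt{s_j}}{\de}
\gtrsim\frac{T^{3/2}G}{y_{j-1}}\gtrsim\frac{n^{3/2}}{y_{j-1}} .
\end{equation}

\medskip\noindent\emph{Step 4: conclusion.}
For each large $n$, one of (\ref{eq:c0}), (\ref{eq:c1}), (\ref{eq:c2}),
(\ref{eq:c3}), (\ref{eq:c4}) holds. Since $s_l\ge s_0$ and $y_{j-1}\le1$, we
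have $\Lambda_n\gtrsim n^{3/2}$ in every case.

Assume now that $s_n\to\infty$. In (\ref{eq:c1}) and (\ref{eq:c3}) we have
$l\ge T/2\gtrsim\sqrt n$, so $s_l\to\infty$ as $n\to\infty$. In (\ref{eq:c4})
we have $u_j\gtrsim\sqrt n$. If this case occurs for infinitely many $n$, then
$j\to\infty$ along these $n$ and $\prod(1+u_k)$ diverges, so $y_{j-1}\to0$.
Hence $\Lambda_n/n^{3/2}\to\infty$. \qed

\subsection{Proof of Theorem \ref{thm:conv}}

\begin{lemma}\label{lem:exp}
Let $\{w_n\}\subset\D$ be a backward-iteration sequence satisfying
(\ref{eq:hyp}), with $1-|w_n|=O(\lambda^n)$ for some $\lambda<1$. Then $w_n$
converges exponentially fast to a boundary fixed point.
\end{lemma}

\begin{proof}
For $z,w\in\D$ we have $|z-w|\le e^{\rho(z,w)}(1-|w|)$. Let $z$ lie on the
geodesic segment from $w_n$ to $w_{n+1}$. Then
$\rho(\phi(z),w_{n-1})\le\rho(z,w_n)\le3\log n+O(1)$, so both $|z-w_n|$ and
$|\phi(z)-w_{n-1}|$ are $O(n^3\lambda^n)$. It follows that $w_n$ converges
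exponentially fast to some $\zeta\in\partial\D$. Moreover, the segments form a
curve ending at $\zeta$ along which $\phi$ tends to $\zeta$. By Lindel\"of's
Theorem, $\phi$ has non-tangential limit $\zeta$ at $\zeta$.
\end{proof}

In the elliptic and hyperbolic cases Lemma \ref{lem:exp} applies, by the first
paragraph of Section \ref{ssec:rate}. In the hyperbolic case, (\ref{eq:ys})
also shows that $\sum|\De_n|<\infty$ in $\Hh$, so the limit is not
$\tau_\phi=\infty$.

Let $\phi$ be a parabolic map of $\Hh$. If $w_n\to\infty$, the approach is
tangential because $y_n\le y_0$, and we are done. Otherwise there is an $R$
such that the set $N=\{n:|w_n|\le R\}$ is infinite. In particular $\phi$ is
not a real translation. By (\ref{eq:ulow}), there is $\lambda<1$ such that
\begin{equation}\label{eq:decay}
|w_r|\le R+1\quad\Longrightarrow\quad y_r\le\lambda y_{r-1}.
\end{equation}
Hence $y_n\to0$. Put $\epsilon_n=y_n$ if the steps are bounded, and
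$\epsilon_n=n^{3/2}y_n$ if they are not. Then $\epsilon_n\to0$ along $N$; in
the second case this is the last assertion of Theorem \ref{thm:rate}.

Suppose that $n\in N$, $n\geq 1$, and that $w_n,\dots,w_{n+k}$ all have
modulus at most $R+1$. By (\ref{eq:ys}), (\ref{eq:decay}) and (\ref{eq:hyp}),
\[
|\De_{n+k+1}|\le\sqrt{s_{n+k+1}}\,\lambda^ky_n\le C\epsilon_n(k+2)^{3/2}\lambda^k,
\]
with $C$ independent of $n$ and $k$. Choose $n\in N$ so that
$C\epsilon_n\sum_{k\ge0}(k+2)^{3/2}\lambda^k<1$. By induction,
$|w_{n+k}|\le R+1$ for all $k\geq0$. Then $y_{n+k}\le\lambda^ky_n$, and Lemma
\ref{lem:exp} shows that the sequence converges exponentially fast to a
boundary fixed point, which is not $\infty$.

This proves (1)--(3). The last assertion is Example \ref{ex:boole}. \qed

\section{The parabolic case}\label{sec:par}

We keep the notation $\De_n,u_n,s_n$. Let
\[
V(z)=\frac{\ima q(z)}{\ima z}=\alpha+\int\frac{d\nu(t)}{|t-z|^2}.
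\]
Every backward-iteration sequence satisfies
\begin{equation}\label{eq:qV}
q(w_n)=1/\De_n,\qquad u_n=|\De_n|^2V(w_n).
\end{equation}
For a BISBS tending to $+\infty$, Theorem \ref{thm:pc2} says that
\begin{equation}\label{eq:reg}
u_n\to0,\qquad \De_n/y_n\to b .
\end{equation}

When $\nu([0,\infty))<\infty$, we write $V=V_0+V_1$ according to $q=q_0+q_1$.
The measure of $q_0$ lives on $(-\infty,0)$, and
$q_0'(x)=\alpha+\int_{t<0}(x-t)^{-2}d\nu(t)$. So for $z=x+iy$ with
$0<y\le x$, the integral formulas give
\begin{equation}\label{eq:q0}
\begin{gathered}
V_0(z)\le q_0'(x)\le2V_0(z),\qquad |q_0(z)-q_0(x)|\le yq_0'(x),\\
\rea q_0(z)\ge q_0(x).
\end{gathered}
\end{equation}

\subsection{Proof of Theorem \ref{thm:exist}: necessity}

Let $\{w_n\}$ be a BISBS tending to $+\infty$. We show that the mass of $\nu$
passed over in one step is controlled by the growth of $s_n$.

In the Hilbert space $L^2(\nu)\oplus\C$ consider the vectors
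\[
\xi=\De_n\Big(\frac1{t-w_n},\sqrt\alpha\Big),\qquad
\eta=\De_n\Big(\frac1{t-w_{n-1}},\sqrt\alpha\Big),
\]
and put $\kappa=\De_n/\De_{n-1}$. By (\ref{eq:q}) and (\ref{eq:qV}),
\[
\|\xi\|^2=u_n,\qquad\|\eta\|^2=|\kappa|^2u_{n-1},\qquad
\langle\xi,\overline\eta\rangle=\De_n\big(q(w_n)-q(w_{n-1})\big)=1-\kappa .
\]
Also
\[
\frac{s_n}{s_{n-1}}=|\kappa|^2(1+u_n)(1+u_{n-1})=(1+\|\xi\|^2)(|\kappa|^2+\|\eta\|^2).
\]
Expanding, and then using Cauchy-Schwarz, we find that
\begin{equation}\label{eq:gram}
\frac{s_n}{s_{n-1}}-1=\|\overline\kappa\xi-\overline\eta\|^2
+\|\xi\|^2\|\eta\|^2-|1-\kappa|^2\ge\|\overline\kappa\xi-\overline\eta\|^2 .
\end{equation}

Let $\xi(t),\eta(t)$ denote the first components. Since $1/\eta(t)-1/\xi(t)=1$,
the number $1/\overline{\eta(t)}-1/\xi(t)$ has real part $1$. Hence
$|\xi(t)-\overline{\eta(t)}|\ge|\xi(t)||\eta(t)|$. By (\ref{eq:reg}),
$\kappa\to1$, and there is $c>0$ such that $|\xi(t)|,|\eta(t)|\ge c$ on
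$[x_{n-1},x_n]$ for all large $n$. On this interval, for large $n$,
\[
|\overline\kappa\xi(t)-\overline{\eta(t)}|\ge|\xi(t)|\big(|\eta(t)|-|1-\kappa|\big)\ge c^2/2 .
\]
So (\ref{eq:gram}) gives
\[
\nu([x_{n-1},x_n])\le4c^{-4}\Big(\frac{s_n}{s_{n-1}}-1\Big).
\]
The right side is summable, because $s_n$ increases to a finite limit. Thus
$\nu([0,\infty))<\infty$.

Next, $y_nq(w_n)\to1/b$ by (\ref{eq:qV}) and (\ref{eq:reg}). Since
$|y_n/(t-w_n)|\le1$, dominated convergence gives $y_nq_1(w_n)\to0$. By
(\ref{eq:q0}), for large $n$,
\[
y_n|q_0(w_n)-q_0(x_n)|\le2y_n^2V(w_n)=\frac{2u_ny_n^2}{|\De_n|^2}\to0 .
\]
Therefore $y_nq_0(x_n)\to1/b$. In particular $L>0$, and $y_n\to0$ if and only
if $L=\infty$. Finally, $\int_{x_{n-1}}^{x_n}q_0$ lies between
$(x_n-x_{n-1})q_0(x_{n-1})$ and $(x_n-x_{n-1})q_0(x_n)$, and both tend to $1$.
This proves (\ref{eq:asym}). \qed

\subsection{Proof of Theorem \ref{thm:exist}: sufficiency}

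Assume that $m:=\nu([0,\infty))<\infty$ and $L>0$. By concavity, there is
$X_0>0$ such that for $x\ge X_0$,
\begin{equation}\label{eq:doubling}
q_0(x)>0,\qquad q_0'(x)\le2q_0(x)/x,\qquad\text{and hence}\quad q_0(2x)\le4q_0(x).
\end{equation}
Put $\de(x)=1/q_0(x)$, which is non-increasing. Let $h=2m+1$ and
\[
\Omega=\{x+iy:\ x\ge X_0,\ h\de(x)\le y\le x\}.
\]
On $\Omega$ we have $|q_1|\le m/y\le q_0(x)/2$. By (\ref{eq:q0}) and
(\ref{eq:doubling}), it follows that $\rea q\ge q_0(x)/2$ and $|q|\le4q_0(x)$.
Thus
\begin{equation}\label{eq:Om}
|1/q(z)|\le2\de(x),\qquad\rea\,(1/q(z))\ge\de(x)/32\qquad(z=x+iy\in\Omega).
\end{equation}

\begin{lemma}\label{lem:height}
There is an absolute constant $C_0$ with the following property. Let
$w_0,\dots,w_n\in\Omega$ satisfy $\phi(w_k)=w_{k-1}$ and $x_k\le2x_{k-1}$ for
$1\le k\le n$. Then
\[
y_nq_0(x_n)\ge e^{-C_0m}\,y_0q_0(x_0).
\]
\end{lemma}

\begin{proof}
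By (\ref{eq:qV}) and (\ref{eq:Om}), $|\De_k|\le2\de(x_k)$ and
$x_k-x_{k-1}\ge\de(x_k)/32$. Put $h_k=y_kq_0(x_k)$. Since $\log q_0$ is
concave,
\[
\log\frac{h_k}{h_{k-1}}\ge\frac{q_0'(x_k)}{q_0(x_k)}\rea\De_k-u_k .
\]
By (\ref{eq:qV}) and (\ref{eq:q0}),
\[
\rea\De_k\ge|\De_k|^2\big(q_0(x_k)-|q_1(w_k)|\big),\qquad
u_k\le|\De_k|^2\big(q_0'(x_k)+V_1(w_k)\big).
\]
The two terms $|\De_k|^2q_0'(x_k)$ cancel. Using $|q_1|^2\le mV_1$ and
(\ref{eq:doubling}), we are left with
\begin{align*}
\log\frac{h_k}{h_{k-1}}&\ge-|\De_k|^2\Big(\frac2{x_k}\sqrt{mV_1(w_k)}+V_1(w_k)\Big)\\
&\ge-m\frac{|\De_k|^2}{x_k^2}-2\int_{[0,\infty)}\frac{|\De_k|^2}{|t-w_k|^2}\,d\nu(t).
\end{align*}
It is therefore enough to bound $\sum_k|\De_k|^2/x_k^2$ and
$\sum_k|\De_k|^2/|t-w_k|^2$ by absolute constants.

For the first sum, $\de(x_0)\le x_0$ gives
\[
\sum_k\frac{|\De_k|^2}{x_k^2}\le128\,\de(x_0)\sum_k\frac{x_k-x_{k-1}}{x_kx_{k-1}}\le128 .
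\]
For the second sum we may assume $t\ge x_0$. The terms with $t>2x_k$ are
dominated by those of the first sum. To treat the others, let
$F(x)=\int_{x_0}^xq_0$. If $t\le2x_k$, then
$|F(t)-F(x_k)|\le4q_0(x_k)|t-x_k|$ by (\ref{eq:doubling}). Since
$y_k\ge\de(x_k)$, it follows that
\[
\frac{|\De_k|^2}{|t-w_k|^2}\le\frac4{1+(F(t)-F(x_k))^2/16}.
\]
Finally, $F(x_k)-F(x_{k-1})\ge q_0(x_{k-1})\de(x_k)/32\ge1/128$. So the sum of
these terms is bounded by an absolute constant.
\end{proof}

Put $h'=4h+9$ and $A=h'e^{C_0m}$. Choose $X\ge2X_0$ so large that
$A\de(X)\le X/10$, and let $w_0=X+iA\de(X)\in\Omega$. Suppose that we have
constructed $w_0,\dots,w_{n-1}$ as in Lemma \ref{lem:height}, and write
$w_{n-1}=x+iy$. Then $x\ge X$ and $y\le X/10$, and the lemma gives
$y\ge h'\de(x)$.

Let $D$ be the closed disk with center $w_{n-1}$ and radius $9\de(x)$. The
radius is at most $X/10$. For $z\in D$ we have $x/2\le\rea z\le2x$, so that
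$\de(\rea z)\le4\de(x)$ and
\[
h\de(\rea z)\le4h\de(x)\le\ima z\le X/5\le\rea z .
\]
Thus $D\subset\Omega$, and $|1/q|\le8\de(x)$ on $D$ by (\ref{eq:Om}). By
Rouch\'e's Theorem, the function
\[
\phi(z)-w_{n-1}=(z-w_{n-1})-1/q(z)
\]
has a zero $w_n\in D$. This completes the induction.

The resulting sequence satisfies $|\De_n|\le2\de(x_n)\le2y_n$, so it is a
BISBS. Since $x_n-x_{n-1}\ge\de(x_n)/32$, it tends to $+\infty$. \qed

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $\{\tilde w_n\}$ be a second BISBS tending to $+\infty$, and mark its data
with tildes. For large $n$ choose $k=k(n)\geq0$ with
$x_k\le\tilde x_n<x_{k+1}$. Then $k(n)\to\infty$. By (\ref{eq:reg}),
$|\tilde x_n-x_k|=O(y_k)$, and so (\ref{eq:p}) gives
\[
|\tilde\De_n-\De_k|\le|\tilde w_n-w_k|\sqrt{\tilde u_nu_k}=o(\tilde y_n+y_k).
\]
By (\ref{eq:reg}) again, $\tilde b\tilde y_n-by_k=o(\tilde y_n+y_k)$. Hence
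$\tilde y_n/y_k\to b/\tilde b$, and $\rho(\tilde w_n,w_{k(n)})$ is bounded.

Applying $\phi_n$, we see that $\rho(\tilde w_0,w_{k(n)-n})$ is bounded. But
$w_r\to\infty$ both as $r\to+\infty$ and as $r\to-\infty$. So $k(n)-n$ is
bounded, and therefore so is $\rho(\tilde w_n,w_n)$.

Consequently, a subsequence of $M_n^{-1}\circ\tilde M_n$ converges to an
affine automorphism $S$ of $\Hh$, and $\tilde\psi=\psi\circ S$. For fixed $r$,
Theorem \ref{thm:pc2} gives $M_{n-r}^{-1}\circ M_n(z)\to z+rb$. So, along the
same subsequence,
\[
\tilde w_r=(\phi_{n-r}\circ M_{n-r})\circ(M_{n-r}^{-1}\circ M_n)\circ
(M_n^{-1}\circ\tilde M_n)(i)\longrightarrow\psi(S(i)+rb).
\]
That is, $\tilde w_r=\psi(S(i)+rb)$ for all $r$. In particular, taking
$\tilde w_n=w_n$, we get $w_r=\psi(i+rb)$.

Conversely, for any $z\in\Hh$, the points $\psi(z+nb)$ form a
backward-iteration sequence that stays within distance $\rho(z,i)$ of $w_n$.
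It is therefore a BISBS tending to $+\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:two}]
Conjugating $\phi$ by $z\mapsto-\overline z$ replaces $q(z)$ with
$-\overline{q(-\overline z)}$ and reflects $\nu$. By Theorem \ref{thm:exist},
BISBS on both sides can exist only if $\nu(\R)<\infty$. In that case we can
write
\[
q(z)=\alpha z+\gamma+\int\frac{d\nu(t)}{t-z},\qquad\gamma\in\R .
\]
If $\alpha=0$, the values of $L$ for $\phi$ and for its reflection are
$\gamma$ and $-\gamma$, which are not both positive. If $\alpha>0$, both
values are $\infty$, so there are BISBS on both sides and all have zero
height. Lastly, when only one side occurs, $L$ decides whether the height is
zero.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{example}[\bf Sharpness of Theorems \ref{thm:conv} and \ref{thm:rate}]
\label{ex:boole}
Let $\phi(z)=z-1/z$. This parabolic self-map of $\Hh$ is conjugate to a
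Blaschke product of degree two. A point with non-zero real part has two
preimages, $z$ and $-1/z$, where $|z|>1$. Both have non-zero real part. We call
$z$ the \emph{outer} preimage.

If $w_n$ is the outer preimage of $w_{n-1}$, then
\[
x_{n-1}=x_n(1-|w_n|^{-2}),\qquad y_{n-1}=y_n(1+|w_n|^{-2}),\qquad
s_n\le(x_ny_n)^{-2}.
\]
Suppose that outer preimages are chosen from some point on. Then $|x_n|$ and
$|x_n|y_n$ are increasing from that point on. Also $w_n\to\infty$, since
otherwise $|x_n|$ would be bounded and would grow geometrically. Thus
$w_n^2-w_{n-1}^2=2-w_n^{-2}\to2$, and $w_n^2\sim2n$. Since
$\sum|w_n|^{-4}<\infty$, the product $|x_n|y_n$ has a finite positive limit.
So $|w_n|\asymp n^{1/2}$ and $y_n\asymp n^{-1/2}$, which gives
$\Lambda_n\asymp n^{3/2}$. Hence the exponent in Theorem \ref{thm:rate} is
sharp.

Now take such a sequence and a large index $m$. Replace $w_m$ by
$w^*=-1/w_m$, and continue from $w^*$ with outer preimages. Then
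$y^*:=\ima w^*=y_m/|w_m|^2\asymp m^{-3/2}$, and the new value of $s_m$ is
\[
\frac{|w_m|^2}{y^*y_{m-1}}\le(y^*)^{-2}.
\]
The outer preimage $x+iy$ of $w^*$ has $y^*/2\le y\le y^*\le1/2$, and so
$|x|\ge1/2$. Since $|x_n|y_n$ increases from there on, the new sequence has
$s_n\le16(y^*)^{-2}$ for all $n\ge m$. Therefore it satisfies
\[
\rho(w_n,w_{n+1})\le3\log n+C\qquad(n\ge m-1),
\]
where $C$ depends on the sequence we started from, but not on $m$.

Given $\omega_n\to\infty$, choose $m$ so large that $\omega_n\ge C$ for all
$n\ge m-1$. Then repeat the operation on the new sequence, with a much larger
$m$, and so on. The limiting sequence satisfies
$\rho(w_n,w_{n+1})\le3\log n+\omega_n$ for all large $n$, and it clusters at
both $0$ and $\infty$.
\end{example}

\begin{example}[\bf Unbounded steps satisfying (\ref{eq:hyp})]
Let $\sigma(z)=z-\log(z+i)$. Since $\ima\sigma'>0$, this map is univalent on
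$\Hh$. The vector field $-1/\sigma'$ is bounded and has positive imaginary
part. Its time-one map $\phi$ is a parabolic self-map of $\Hh$, and
$\sigma\circ\phi=\sigma-1$.

The map $z\mapsto n+2+\log(z+i)$ is a contraction of
$\{\rea z\ge2,\ \ima z\ge0\}$. Its fixed point $w_n$ lies in $\Hh$ and
satisfies $\sigma(w_n)=n+2$, so $\phi(w_{n+1})=w_n$. Moreover $x_n\sim n$,
$y_n=\arg(w_n+i)\sim1/n$ and $\De_n\to1$. Thus
$\rho(w_n,w_{n+1})=2\log n+o(1)$.
\end{example}

\begin{example}[\bf A lateral limit without a BISBS]\label{ex:lateral}
Question 1.20 of \cite{pc} asks whether a parabolic map must have a BISBS of
non-zero height tending to $+\infty$, if $z-\phi(z)$ has a positive limit as
$z\to+\infty$ in horizontal half-strips. Let
\[
q(z)=1+\int_0^\infty\frac{dt}{(1+t)(t-z)}=1-\frac{\log(-z)}{1+z},\qquad
\phi(z)=z-\frac1{q(z)} .
\]
Then $\phi$ is parabolic, and $z-\phi(z)\to1$ as $z\to\infty$ in $\Hh$ without
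restriction. But $d\nu=dt/(1+t)$ has infinite mass on $[0,\infty)$. By Theorem
\ref{thm:exist}, there is no BISBS tending to $+\infty$, of either height.
\end{example}

\end{document}
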